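\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\KO}{\mathit{KO}}
\newcommand{\CP}{\mathit{CP}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ov}{\overline}

\begin{document}
\title[Conjugation and KO--Theory of Bott Towers]
{Complex Conjugation and KO--Theory\\ of Bott Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bott towers, {\it KO}-theory, realification, Thom complexes}

\begin{abstract}
We give short proofs of the structure theorems of Civan and Ray for the
$\KO$-theory of totally even and terminally odd Bott towers. In the even case
we obtain each generator by lifting its intended Euler class, so that its
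quadratic relation holds by construction. In the odd case we observe that
conjugation interchanges two complementary summands in the complex $K$-theory
of a Thom complex, and deduce that realification maps either summand
isomorphically onto its $\KO$-theory. The only $\KO$-groups required as input
are those of a point.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Bott towers are iterated bundles of $2$--spheres, which originate in work of
Bott and Samelson \cite{bs} and owe their name to Grossberg and Karshon
\cite{gk}. Civan and Ray \cite{cr} split the suspension of each stage into Thom
complexes, and computed its real $K$-theory for two families of towers, the
{\it totally even\/} and the {\it terminally odd}. Our aim is to simplify the
proofs of these main structure theorems, \cite[Theorems 6.4 and 6.7]{cr}. We
recover both in full, with the same generators and the accompanying product
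formulae. References to \cite{cr} follow the numbering of the arXiv version,
and are made only for comparison.

The original proofs rest on Fujii's calculations for projective spaces
\cite{fu}. In the even case these are combined with the $\KO$-orientation of
Spin bundles \cite{abs}, to show that the relations are detected by
complexification. In the odd case they are first used to compute the second
stage. Each higher stage is then fibred over $S^2$, the fibre is identified with
a stage of another tower, and the generators are followed inductively through a
ladder of cofibre sequences. We need none of these steps. They are replaced by
Propositions \ref{even} and \ref{odd} and Lemma \ref{swap}, each of which is
proved in one or two paragraphs.

Other approaches treat wider classes of spaces by spectral sequences. Bahri and
Bendersky \cite{bb} use that of Adams to find the $\KO$-groups of toric
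manifolds. Cai, Choi and Park \cite{ccp} make their answer explicit, and Astey
{\it et al.}\ \cite{ast} build on it to describe the ring when the
$\mathit{Sq}^2$-homology is trivial. Mandal and Thakur \cite{mt} use that of
Atiyah and Hirzebruch for certain towers of flag bundles. The work closest in
spirit to ours is that of Zibrowius \cite{zi}, who studies flag varieties through
conjugation on $K$-theory. Our Lemma \ref{swap} is essentially the vanishing
case of the lemma of Bousfield on which he relies \cite[\S1.2]{zi}; this case
has a very short direct proof. Proposition \ref{odd} is a topological analogue
of the odd twisted case of Walter's projective bundle formula for
Grothendieck--Witt groups \cite{wa}, for which see also \cite{hx,ro}.

We adopt the notation of \cite{cr}, so that $E^*(Z)$ is reduced cohomology and
$E^*(Z_+)$ is unreduced, for a commutative ring spectrum $E$. The canonical
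generator of $E^2(S^2)$ is $s_2^E$. The coefficient rings are
\[
K_*=\bZ[z^{\pm1}]\quad\text{and}\quad
\KO_*=\bZ[e,x,y^{\pm1}]/(2e,\,e^3,\,ex,\,x^2-4y),
\]
where $z$, $e$, $x$ and $y$ have cohomological dimensions $-2$, $-1$, $-4$ and
$-8$. Complex line bundles are regarded as units in $K^0$. Conjugation is a ring
involution which inverts them and satisfies $\ov z=-z$. We write $\zeta$ for the
tautological bundle over $\CP^\infty$, recall that
$K^0(\CP^\infty_+)=\bZ[[\zeta-1]]$, and identify $\CP^1$ with $S^2$ so that
$\zeta-1$ restricts to $zs_2^K$.

Complexification $c$ is multiplicative, and is related to realification $r$ by
the standard formulae
\begin{gather}
c(e)=0,\qquad c(x)=2z^2,\qquad c(y)=z^4,\qquad \ov{c(h)}=c(h),\label{cform}\\
c(r(w))=w+\ov w,\qquad r(\ov w)=r(w),\qquad h\,r(w)=r(c(h)w).\label{rform}
\end{gather}
We quote two further classical results. The first is one part of Bott's exact
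sequence \cite{bo}, namely
\begin{equation}\label{bott}
\ker\big(c\colon\KO^*(Z)\to K^*(Z)\big)\;=\;e\,\KO^*(Z)
\end{equation}
for every CW-complex $Z$. The second is the Thom isomorphism theorem
\cite[Chapter V, \S1]{ru}. For a complex line bundle $\gamma$ over a connected
CW-complex $X$, with Thom complex $T(\gamma)$, call $t\in E^2(T(\gamma))$ a
{\it Thom class\/} if it restricts to $s_2^E$ on a fibre. The theorem states
that $E^*(T(\gamma))$ is then free over $E^*(X_+)$ on $t$.

The paper is arranged as follows. Sections \ref{sphere} and \ref{towers} supply
the standard background on sphere bundles and Bott towers. Section \ref{thom}
contains the two arguments on which everything depends, and Section \ref{main}
reads off the structure theorems and products. We do not revisit the toric
geometry of \cite{cr}, or its enumeration of stably complex structures.

\section{Sphere Bundles}\label{sphere}

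Let $\gamma$ be a Hermitian line bundle over a connected CW-complex $X$. Write
$p\colon Y\to X$ for the projective bundle $\CP(\bC\oplus\gamma)$, and $\lambda$
for its tautological line bundle. The summands $\bC$ and $\gamma$ define
sections $\sigma_\infty$ and $\sigma_0$, along which $\lambda$ restricts to
$\bC$ and $\gamma$ respectively. Sending $v\in\gamma$ to the graph of
$\langle-,v\rangle\colon\gamma\to\bC$ identifies the total space of $\gamma$
with the complement of $\sigma_\infty(X)$, and the zero section with $\sigma_0$.
So $Y$ is the sphere bundle $S(\bR\oplus\gamma)$, and collapsing
$\sigma_\infty(X)$ defines a map $q\colon Y\to T(\gamma)$.

Since $p\sigma_\infty$ is the identity, $p^*$ and $q^*$ are monic and give a
splitting
\begin{equation}\label{split}
E^*(Y_+)\;=\;E^*(X_+)\oplus E^*(T(\gamma))
\end{equation}
of $E^*(X_+)$-modules, whose second summand is the kernel of $\sigma_\infty^*$.
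We omit $p^*$ and $q^*$ from now on. For the same reason
\[
\varSigma p+\varSigma q\colon\varSigma Y\longrightarrow
\varSigma X\vee\varSigma T(\gamma)
\]
is a homology isomorphism of simply connected complexes, and hence a homotopy
equivalence.

\begin{lem}\label{quad}
If $t\in E^2(T(\gamma))$ is a Thom class and $\epsilon=\sigma_0^*t$, then
\[
E^*(Y_+)\;\cong\;E^*(X_+)[t]/(t^2-\epsilon t).
\]
\end{lem}
\begin{proof}
By \eqref{split} and the Thom isomorphism, $1$ and $t$ form a basis over
$E^*(X_+)$. Regard $t$ as a relative class for the disc and circle bundles
$(D(\gamma),S(\gamma))$. The product $t\cdot t$ is unchanged if one factor is
replaced by its image in $E^2(D(\gamma)_+)\cong E^2(X_+)$, and that image is
$\epsilon$.
\end{proof}

If $E$ is complex oriented, with first Chern class $v^E$, we may take
$t=v^E(\lambda)$ and $\epsilon=v^E(\gamma)$. For $K$-theory this Thom class is
$g=z^{-1}(\lambda-1)$. The relation $g^2=z^{-1}(\gamma-1)g$ says that
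$\lambda g=\gamma g$, and therefore
\begin{equation}\label{conj}
\ov g\;=\;z^{-1}(1-\ov\lambda)\;=\;\ov\lambda g\;=\;\ov\gamma g.
\end{equation}

\section{Bott Towers}\label{towers}

A {\it Bott tower\/} is determined by integers $a(i,j)$, for $1\leq i<j$. Its
stage $M^0$ is a point. For $j\geq1$ we set
\[
\xi_j=\gamma_1^{a(1,j)}\cdots\gamma_{j-1}^{a(j-1,j)},\qquad
M^j=\CP(\bC\oplus\xi_j),\qquad T_j=T(\xi_j),
\]
where $\xi_j$ lies over $M^{j-1}$, and $\gamma_j$ denotes the tautological
bundle over $M^j$ and its pullbacks to later stages. Thus $\xi_1$ is trivial and
$T_1=M^1=S^2$. In \cite{cr}, $\xi_j$ and $T_j$ are called $\gamma(a_{j-1})$ and
$T(a_{j-1})$. We write $[k]=\{1,\dots,k\}$, and $v_R=\prod_{j\in R}v_j$ for any
indexed family $(v_j)$.

Applying Section \ref{sphere} at each stage gives the following
\cite[Propositions 3.1 and 3.2]{cr}.

\begin{prop}\label{tower}
There is a homotopy equivalence
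$h_k\colon\varSigma M^k\to\bigvee_{j=1}^k\varSigma T_j$, which induces a
splitting
\begin{equation}\label{wedge}
E^*(M^k_+)\;=\;E_*\oplus E^*(T_1)\oplus\dots\oplus E^*(T_k).
\end{equation}
If $E$ is complex oriented and $v_j=v^E(\gamma_j)$, then
\[
E^*(M^k_+)\;\cong\;
E_*[v_1,\dots,v_k]\big/\big(v_j^2-v^E(\xi_j)v_j:1\leq j\leq k\big),
\]
and the monomials $v_R$ with $R\subseteq[k]$ form an $E_*$-basis. \qed
\end{prop}

In $K$-theory the generators are $g_j=z^{-1}(\gamma_j-1)\in K^2(T_j)$. We note
that $g_1^2=0$ and $\ov g_1=g_1$.

\section{$KO$-Theory of Thom Complexes}\label{thom}

By \eqref{wedge}, we must understand the Thom complexes of line bundles. We begin
with squares. The class in our first result is that of \cite[Lemma 5.5]{cr},
where it is specified by its complexification and its square is computed
afterwards. We reverse the order, and start from the Euler class.

\begin{prop}\label{even}
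If $\gamma=\mu^2$ for a line bundle $\mu$ over $X$, then there is a Thom class
$t\in\KO^2(T(\gamma))$ such that
\[
\sigma_0^*t=r\big(z^{-1}(\mu-1)\big)\quad\text{and}\quad c(t)=\ov\mu g.
\]
\end{prop}
\begin{proof}
By naturality we may take $X=\CP^\infty$ and $\mu=\zeta$. Put
$\epsilon=r(z^{-1}(\mu-1))$. Given a unit vector $v$ of $\mu^2$, the vectors $u$
of $\mu$ for which $u\otimes u$ is a nonnegative multiple of $v$ form a real
line. So the pullback of $\mu$ to the circle bundle $S(\gamma)$ is the
complexification of a real line bundle $\rho$. By \eqref{rform}, $\epsilon$ pulls
back to $(\rho-1)\,r(z^{-1})$, which vanishes because $r(z^{-1})$ lies in
$\KO_{-2}=0$. The cofibre sequence $S(\gamma)_+\to X_+\to T(\gamma)$ therefore
provides $t\in\KO^2(T(\gamma))$ with $\sigma_0^*t=\epsilon$.

Write $c(t)=wg$, where $w\in K^0(X_+)$. Applying $\sigma_0^*$ gives
\[
w\,z^{-1}(\zeta^2-1)\;=\;c(\epsilon)\;=\;z^{-1}(\zeta-\ov\zeta).
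\]
Since $\bZ[[\zeta-1]]$ is a domain, $w=\ov\zeta$. On a fibre, $t$ is an integer
multiple of $s_2^{\KO}$ whose complexification is $s_2^K$. So the integer is
$1$, and $t$ is a Thom class.
\end{proof}

For the odd case we use the nilpotence of $e$.

\begin{lem}\label{swap}
If $K^*(Z)=A\oplus\ov A$ for a graded subgroup $A$, then
$r\colon A\to\KO^*(Z)$ is an isomorphism.
\end{lem}
\begin{proof}
The map $cr\colon w\mapsto w+\ov w$ is a bijection from $A$ to the
self-conjugate elements of $K^*(Z)$. So $r$ is monic on $A$, and every
$h\in\KO^*(Z)$ satisfies $c(h)=c(r(w))$ for some $w\in A$. By \eqref{bott},
\[
\KO^*(Z)\;=\;r(A)+e\,\KO^*(Z).
\]
Now $e\,r(w)=r(c(e)w)=0$, so $e\,\KO^*(Z)=e^2\KO^*(Z)=e^3\KO^*(Z)=0$. Hence $r$
maps $A$ onto $\KO^*(Z)$.
\end{proof}

We apply this to a line bundle of odd degree on the fibres of
$Y=\CP(\bC\oplus\gamma)$, where $\gamma$ is now arbitrary.

\begin{prop}\label{odd}
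Let $\xi=\theta\lambda^{2b+1}$ over $Y$, where $\theta$ is a line bundle over
$X$ and $b\in\bZ$. Let $g'\in K^2(T(\xi))$ be its Thom class, as in Section
\ref{sphere}, and put $\tau=\ov\lambda^{\,b}g'$. Then $w\mapsto r(w\tau)$ is an
isomorphism
\[
K^*(X_+)\longrightarrow\KO^{*+2}(T(\xi)).
\]
\end{prop}
\begin{proof}
Write $B=K^*(X_+)$. By Lemma \ref{quad}, $K^*(Y_+)$ is free over $B$ on
$\lambda$ and $1$; multiplying by $\ov\lambda$, it is also free on $1$ and
$\ov\lambda$. By the Thom isomorphism, $K^*(T(\xi))$ is therefore free over $B$
on $\tau$ and $\ov\lambda\tau$. But \eqref{conj} gives
\[
\ov\tau\;=\;\lambda^b\,\ov\xi\,g'\;=\;\ov\theta\,\ov\lambda\,\tau,
\]
and $\ov\theta$ is a unit of $B$. So
$K^*(T(\xi))=B\tau\oplus B\ov\tau=B\tau\oplus\ov{B\tau}$, and Lemma \ref{swap}
applies with $A=B\tau$.
\end{proof}

\section{$KO$-Theory of Bott Towers}\label{main}

A tower is {\it totally even\/} if $a(i,j)=2b(i,j)$ for all $i<j$. Then $\xi_j$
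is the square of $\mu_j=\prod_{i<j}\gamma_i^{b(i,j)}$, and Proposition
\ref{even} provides Thom classes $d_j\in\KO^2(T_j)$ with
$c(d_j)=\ov\mu_jg_j$. The class $d_1=s_2^{\KO}$ is defined for every tower.

\begin{thm}\label{evenmain}
For a totally even tower, there is an isomorphism of $\KO_*$-algebras
\[
\KO^*(M^k_+)\;\cong\;
\KO_*[d_1,\dots,d_k]\big/\big(d_j^2-\epsilon_jd_j:1\leq j\leq k\big),
\]
where
\[
\epsilon_j\;=\;r\Big(z^{-1}\Big(\prod_{i<j}(1+zg_i)^{b(i,j)}-1\Big)\Big)
\]
lies in the subalgebra $\KO^*(M^{j-1}_+)$ generated by $d_1,\dots,d_{j-1}$. In
the splitting induced by $h_k$, the summand $\KO^*(T_j)$ is free over $\KO_*$ on
the monomials $d_R$ with $j\in R\subseteq[j]$.
\end{thm}
\begin{proof}
By Proposition \ref{even} we have $\sigma_0^*d_j=\epsilon_j$, so Lemma
\ref{quad} gives the presentation one stage at a time. In particular, the $d_R$
with $R\subseteq[j-1]$ form a basis of $\KO^*(M^{j-1}_+)$. Multiplication by the
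Thom class $d_j$ takes it to the stated basis of $\KO^*(T_j)$.
\end{proof}

A tower is {\it terminally odd\/} if $a(j-1,j)=2b(j)+1$ for all $j\geq2$, the
other entries being arbitrary. For $j\geq2$, $R\subseteq[j-2]$ and $i\in\bZ$, we
define
\[
\tau_j=\ov\gamma_{j-1}^{\,b(j)}g_j\quad\text{and}\quad
n(R;j)_i=r\big(z^{i+1}g_R\tau_j\big)\in\KO^{2(|R|-i)}(T_j).
\]

\begin{thm}\label{oddmain}
For a terminally odd tower and $k\geq1$, $\KO^*(M^k_+)$ is the direct sum of the
free $\KO_*$-module on $1$ and $d_1$, and the free abelian group on the elements
$n(R;j)_i$ with $2\leq j\leq k$. As a $\KO_*$-module it is presented by these
generators and the relations
\[
e\,n(R;j)_i=0,\qquad x\,n(R;j)_i=2n(R;j)_{i+2},\qquad
y\,n(R;j)_i=n(R;j)_{i+4}.
\]
\end{thm}
\begin{proof}
The first two summands of \eqref{wedge} are free on $1$ and $d_1$. For
$j\geq2$, apply Proposition \ref{odd} with $X=M^{j-2}$, $Y=M^{j-1}$ and
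$\xi=\xi_j$. It takes the $\bZ$-basis $\{z^{i+1}g_R\}$ of $K^*(M^{j-2}_+)$ to
the $\bZ$-basis $\{n(R;j)_i\}$ of $\KO^*(T_j)$. The relations follow from
\eqref{cform} and $h\,r(w)=r(c(h)w)$. They are complete, because they reduce
every $\KO_*$-linear combination of the $n(R;j)_i$ to an integral one.
\end{proof}

In \cite[Theorem 6.7]{cr} the unit is left implicit, and the relation for $y$ is
recorded after the proof. Both are needed for a presentation, so we have included
them in the statement. Products also follow from \eqref{rform}.

\begin{prop}\label{products}
For a terminally odd tower we have $d_1^2=0$,
\[
d_1\,n(R;j)_i=
\begin{cases}
0&\text{if $1\in R$,}\\
n(\{1\}\cup R;j)_i&\text{if $1\notin R$ and $j>2$,}\\
\big(1-(-1)^i\big)\,n(\varnothing;2)_{i-1}&\text{if $j=2$,}
\end{cases}
\]
and
\[
n(R;j)_i\,n(R';j')_{i'}=
r\Big(z^{i+i'+2}g_R\tau_j
\big(g_{R'}\tau_{j'}+(-1)^{i'+1}\,\ov g_{R'}\ov\tau_{j'}\big)\Big).
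\]
The last product vanishes whenever $1\in R\cap R'$.
\end{prop}
\begin{proof}
The class $d_1$ is pulled back from $S^2$, so $d_1^2=0$. Since $c(d_1)=g_1$, we
have $d_1n(R;j)_i=r(z^{i+1}g_1g_R\tau_j)$, which settles the first two cases. For
the third, $\ov\tau_2=\ov\gamma_1\tau_2=(1-zg_1)\tau_2$, and so
\[
r(z^{i+1}g_1\tau_2)\;=\;r(z^i\tau_2)-r(z^i\ov\tau_2)
\;=\;\big(1-(-1)^i\big)\,r(z^i\tau_2).
\]
The final formula is an instance of $r(w)r(w')=r(w(w'+\ov{w'}))$, and the
vanishing follows from $g_1^2=g_1\ov g_1=0$.
\end{proof}

This recovers \cite[Proposition 6.8]{cr}, where $i'$ is misprinted as $j$ in two
exponents. Selecting the basis elements of dimension $-2$ in the two theorems
gives \cite[Theorem 6.14]{cr}, which is the input for the study of stably complex
structures there.

\begin{cor}
For a totally even tower, $\KO^{-2}(M^k)$ is the direct sum of a copy of $\bZ$
for each $R\subseteq[k]$ of odd cardinality, and a copy of $\bZ/2$ for each
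nonempty $R$ of cardinality divisible by $4$. For a terminally odd tower it is
free abelian of rank $2^{k-1}$, on $xd_1$ and the elements $n(R;j)_{|R|+1}$.
\qed
\end{cor}

We end with the second stage, which is the base of the induction in \cite{cr}
and is here a special case.

\begin{exa}
Let $a=a(1,2)$ be odd, and write $n_i=n(\varnothing;2)_i$. By Theorem
\ref{oddmain}, $\KO^*(T_2)$ is free abelian on the $n_i$. Since
$\gamma_1g_1=g_1$ and $g_2^2=ag_1g_2$, we have
$\tau_2^2=\tau_2\ov\tau_2=ag_1\tau_2$. Proposition \ref{products} then gives
\[
n_in_{i'}\;=\;\big(1-(-1)^{i'}\big)\,a\,d_1n_{i+i'+1},
\]
which is $4a\,n_{i+i'}$ if $i$ and $i'$ are both odd, and zero otherwise. These
are the relations of \cite[Proposition 5.10]{cr}. When $a=1$ the complex $T_2$ is
$\CP^2$, and we obtain Fujii's description of its $\KO$-theory.
\end{exa}

\end{document}
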